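\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\sg}{\mathsf{sign}}

\begin{document}

\begin{center}
{\large\bf BUMPS, TRANSPOSITIONS, AND THE SIGN OF A PERMUTATION}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace*{0.4cm}

\begin{footnotesize}
\noindent{\sc Abstract.} Reifegerste and Sj\"ostrand expressed the sign of a
permutation in terms of its two Robinson-Schensted tableaux. We prove their
formula by running the insertion algorithm inside the permutation itself, where
each bump is a single transposition. No inversions have to be counted. The same
argument gives Sj\"ostrand's formula for skew tableaux.
\end{footnotesize}

\section{Introduction}

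Schensted's insertion algorithm \cite{schensted} turns a permutation $\pi$ into
a pair $(P,Q)$ of standard Young tableaux with a common shape. Reifegerste
\cite[Theorem 4.3]{reifegerste} and Sj\"ostrand
\cite[Proposition 5.3]{sjostrand} discovered independently that
\[
\sg(\pi)=\sg(P)\cdot\sg(Q)\cdot(-1)^e,
\]
where $e$ is the number of squares in the rows of even index. The formula has
since been extended to skew tableaux \cite{sjostrand2,kim}, to domino tableaux
\cite{pietraho}, and to affine permutations \cite{clp}.

Reifegerste first treats involutions, using an algorithm of Beissinger
\cite{beissinger}. She reaches the other permutations through Knuth's theorem
\cite{knuth} and a case analysis of how a Knuth transformation changes $Q$.
Sj\"ostrand's proof is the simplest we know of, and the closest to ours, since
it also follows the insertions one at a time. He determines how an insertion
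changes the sign of $P$ by counting the entries that each bumped letter passes
in the row word and summing along the bumping path \cite[Lemma 5.2]{sjostrand}.
An induction then combines this with the changes in the signs of $Q$ and of the
inserted word, and in the parity of $e$.

These computations can be dropped altogether. Instead of reading $P$ row by
row, we read it in the order prescribed by $Q$, and append the letters that are
not yet placed. The resulting word starts out as $\pi$, and all that ever
happens to it is that a bump exchanges two of its letters. So the factor
$(-1)^e$ is just the parity of the number of bumps. That number is known: see
Romik \cite{romik}, and Dukes and Mullins \cite[Section 2.1]{dukes}. Pairing
the entries of $Q$ and $P$ square by square is familiar from Viennot's
construction \cite{viennot}, where they are the two ends of a shadow line, and
this picture suggested the argument. We have not seen the resulting proof
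elsewhere.

Section 3 contains the whole proof. It needs only the definition of the
algorithm and the fact that the sign is a homomorphism taking the value $-1$ on
transpositions. In Section 4 the argument is repeated for skew tableaux, and
Section 5 recalls two consequences.

\section{Definitions and notations}

We write a permutation $\pi\in{\cal S}_n$ as the word $\pi_1\cdots\pi_n$, where
$\pi_i=\pi(i)$, and compose permutations from right to left. For a partition
$\lambda$, put
\[
b(\lambda)=\sum_{r\ge1}(r-1)\lambda_r
\qquad\text{and}\qquad
e(\lambda)=\lambda_2+\lambda_4+\cdots .
\]
Since $r-1$ is odd exactly when $r$ is even, $b(\lambda)\equiv e(\lambda)\pmod 2$.

The entry of a tableau $T$ in the square $s$ is denoted by $T(s)$. Listing the
rows of $T$ from top to bottom, each from left to right, gives the
\emph{row word} $w(T)$. As in \cite{reifegerste}, $\sg(T)$ is $-1$ raised to
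the number of inversions of $w(T)$. For a standard tableau with $n$ squares,
$w(T)$ belongs to ${\cal S}_n$ and $\sg(T)=\sg(w(T))$.

The tableaux $P$ and $Q$ associated with $\pi$ are built from empty ones in
steps $t=1,\ldots,n$. Step $t$ begins by taking $\pi_t$ \emph{in hand} and
offering it to the first row of $P$. When the letter $x$ in hand is offered to
a row, one of two things happens.
\begin{itemize}
\item If the row has entries larger than $x$, the smallest of them changes
places with $x$. It is now in hand, and is offered to the next row. This is a
\emph{bump}.
\item Otherwise $x$ is put into a new square at the end of the (possibly empty)
row. The same square is added to $Q$ with the entry $t$, and the step ends.
\end{itemize}
The entries of $Q$ never move. We call $Q(s)$ the \emph{label} of the square $s$.

\section{The ordinary case -- bumps as transpositions}

Let $\pi\in{\cal S}_n$ be associated with the tableaux $(P,Q)$ of shape $\lambda$.

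\begin{lem}\label{swap}
The permutation $w(P)\,w(Q)^{-1}$ arises from $\pi$ by $b(\lambda)$ exchanges
of two letters.
\end{lem}

\begin{proof}
At any moment during step $t$, the occupied squares have the labels
$1,\ldots,t-1$. List all $n$ letters in a word $u=u_1\cdots u_n\in{\cal S}_n$ by
setting
\begin{equation}\label{word}
u_i=\begin{cases}
\text{the letter now in the square labelled $i$} & \text{if } i<t,\\
\text{the letter in hand} & \text{if } i=t,\\
\pi_i & \text{if } i>t.
\end{cases}
\end{equation}
At the start, $u=\pi$. A bump at the square labelled $i$ exchanges $u_i$ and
$u_t$. Nothing else changes $u$: when the step ends, $u_t$ goes into the square
labelled $t$, and the next letter taken in hand is $u_{t+1}$. After the last
step, $u(Q(s))=P(s)$ for every square $s$, that is, $u\,w(Q)=w(P)$.

A letter that ends in row $r$ has been bumped $r-1$ times, so there are
$b(\lambda)$ bumps in all.
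\end{proof}

\begin{theo}[Reifegerste, Sj\"ostrand]\label{main}
For every $\pi\in{\cal S}_n$, with $P$, $Q$ and $\lambda$ as above,
\[
\sg(\pi)=\sg(P)\cdot\sg(Q)\cdot(-1)^{e(\lambda)}.
\]
\end{theo}

\begin{proof}
Take signs in Lemma \ref{swap}, and use $b(\lambda)\equiv e(\lambda)\pmod 2$.
\end{proof}

\begin{exa}
The permutation $\pi=2\,9\,1\,5\,6\,4\,8\,3\,7$, taken from
\cite{reifegerste}, has the tableaux
\[
P=\begin{matrix}1&3&6&7\\2&4&8\\5\\9\end{matrix}
\qquad\qquad
Q=\begin{matrix}1&2&5&7\\3&4&9\\6\\8\end{matrix}
\]
Bumps occur in five of the nine steps.
\[
\begin{array}{c|l|c}
t & \text{positions exchanged} & u \text{ after step } t\\ \hline
3 & (1,3)               & 1\,9\,2\,5\,6\,4\,8\,3\,7\\
4 & (2,4)               & 1\,5\,2\,9\,6\,4\,8\,3\,7\\
6 & (2,6),\ (4,6)       & 1\,4\,2\,5\,6\,9\,8\,3\,7\\
8 & (2,8),\ (4,8),\ (6,8) & 1\,3\,2\,4\,6\,5\,8\,9\,7\\
9 & (7,9)               & 1\,3\,2\,4\,6\,5\,7\,9\,8
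\end{array}
\]
The last word sends each entry of $Q$ to the entry of $P$ in the same square.
It is odd, and it was reached by $b(4,3,1,1)=8$ exchanges. Hence $\pi$ is odd.
\end{exa}

\begin{rem}
The proof of Lemma \ref{swap} never compares two letters. It does not matter
which entry of a row is bumped, or whether rows and columns increase. The rows
serve only to count the bumps. For column insertion, for instance, the same
proof gives Theorem \ref{main} with $e(\lambda')$ in place of $e(\lambda)$,
where $\lambda'$ is the conjugate partition.
\end{rem}

\section{The skew case -- internal insertions}

The skew algorithm of Sagan and Stanley \cite{sagan-stanley} starts with two
tableaux $T$ and $U$ of shape $\alpha/\mu$, each with distinct entries from
$\{1,\ldots,n\}$, and a bijection $\pi$ from the numbers missing in $U$ to the
numbers missing in $T$. Initially $P=T$, and $Q$ is empty. If $t$ is missing in
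$U$, step $t$ inserts $\pi_t$ as in Section 2. If $t=U(s)$, the step is
\emph{internal}: the letter now in $s$ is taken in hand, $s$ joins the inner
shape, and the letter is offered to the row below $s$. From there the step
continues as in Section 2. After $n$ steps, $P$ and $Q$ are standard tableaux
of some shape $\lambda/\alpha$.

Let $\bar\pi\in{\cal S}_n$ be the extension of $\pi$ that maps the entries of
$U$ to those of $T$ in increasing order. The next result is
\cite[Theorem 4.2]{sjostrand2}, where the proof counts inversions separately
for the two kinds of step.

\begin{theo}[Sj\"ostrand]
With this notation,
\[
\sg(\bar\pi)\cdot\sg(T)\cdot\sg(U)
=\sg(P)\cdot\sg(Q)\cdot(-1)^{e(\lambda)+e(\mu)+|\alpha/\mu|}.
\]
\end{theo}

\begin{proof}
Define $u$ by (\ref{word}), with one change: if $i>t$ and $i=U(s)$, let $u_i$
be the letter now in $s$. Again step $t$ begins by taking $u_t$ in hand, each
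bump exchanges $u_t$ with another letter, nothing else changes $u$, and the
final word is $w(P)\,w(Q)^{-1}$.

The initial word is the extension of $\pi$ by $U(s)\mapsto T(s)$. Write it as a
two-line array, with the pairs of $\pi$ followed by $w(U)$ above $w(T)$. Its
sign is the product of the signs of the two lines. Sorting $w(U)$ and $w(T)$
gives an array for $\bar\pi$, so this sign equals $\sg(\bar\pi)\,\sg(T)\,\sg(U)$.

A step that ends in row $r$ makes $r-1$ bumps, or $r-1-q$ bumps if it is
internal and starts from a square in row $q$. Each square of $\lambda/\alpha$
ends one step, and each square of $\alpha/\mu$ starts one. The number of bumps
is therefore
\[
\bigl(b(\lambda)-b(\alpha)\bigr)-\bigl(b(\alpha)-b(\mu)+|\alpha/\mu|\bigr)
\equiv e(\lambda)+e(\mu)+|\alpha/\mu|\pmod 2.\qedhere
\]
\end{proof}

\section{Consequences}

The case of involutions, which is the starting point in \cite{reifegerste} and
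goes back to Sch\"utzenberger \cite{schuetzenberger1}, now comes last.

\begin{cor}
An involution whose tableaux have shape $\lambda$ has sign $(-1)^{e(\lambda)}$.
\end{cor}

\begin{proof}
Inverting a permutation interchanges its two tableaux \cite{schuetzenberger}.
Hence $P=Q$ in Theorem \ref{main}.
\end{proof}

Let $I_\lambda$ be the sum of $\sg(T)$ over the standard tableaux $T$ of shape
$\lambda$. The following identity includes a case of a conjecture of Stanley
\cite{stanley}. We repeat its derivation from \cite{reifegerste,sjostrand}.

\begin{cor}
If $n\ge2$, then $\sum_{\lambda\vdash n}(-1)^{e(\lambda)}I_\lambda^2=0$.
\end{cor}

\begin{proof}
The map $\pi\mapsto(P,Q)$ is a bijection from ${\cal S}_n$ onto the pairs of
standard tableaux with $n$ squares and equal shape \cite{schensted}. By Theorem
\ref{main}, the sum equals $\sum_{\pi\in{\cal S}_n}\sg(\pi)$, which vanishes
for $n\ge2$.
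\end{proof}

\end{document}
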